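\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dideal}{\mathfrak d_{p,q}^{\,r}}
\newcommand{\db}{\bar\partial}

\title[Summing criteria on finite-type domains]
{Short proofs of the summing criteria on Bergman spaces over convex
domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
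Let $\Omega$ be a bounded convex domain in $\C^n$ whose boundary is
smooth and of finite type. Dong and Xu described the absolutely
$r$-summing Carleson embeddings and big Hankel operators on
$A^p(\Omega)$ in terms of diagonal operators. We give short proofs of
both criteria, with the norm equivalences and for all of their
exponents. Sufficiency comes from averaging over random sample points,
and necessity from averaging over random signs. The test functions are
explicit rational functions. The same functions, placed in a
Cauchy--Fantappi\`e form, bound the global distance to holomorphic
functions by the local distances. We need no nuclear expansion, no
Pietsch domination, and no quoted $\db$ estimate. The Carleson proof
uses neither the Bergman kernel nor the Bergman projection, and it also
covers $p=1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

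\subsection{Background and the problem}

Fix $1\le r<\infty$. A linear map $T:X\to Y$ between Banach spaces is
absolutely $r$-summing if some constant $C$ satisfies
\[
 \Bigl(\sum_k\|Tx_k\|^r\Bigr)^{1/r}\le C\,w_r\bigl((x_k)\bigr),
 \qquad
 w_r\bigl((x_k)\bigr)=\sup_{\|x^*\|\le1}
 \Bigl(\sum_k|x^*(x_k)|^r\Bigr)^{1/r},
\]
for all finite families $(x_k)$ in $X$. We write $\pi_r(T)$ for the best
constant and $\Pi_r(X,Y)$ for the class of such maps. A densely defined
map belongs to $\Pi_r$ if it has an $r$-summing extension.

In what follows, $\Omega\subset\C^n$ is bounded and convex, and its
boundary is $C^\infty$ and of finite type. Denote Lebesgue measure by
$v$, and put $\delta(z)=\dist(z,\partial\Omega)$. The Bergman space is
$A^p=L^p(\Omega,v)\cap\Hol(\Omega)$. The problem is to recognize the
$r$-summing embeddings and Hankel operators on $A^p$ from local data.

Lef\`evre and Rodr\'iguez-Piazza treated embeddings of Hardy spaces
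\cite{LR}. Bergman spaces of the disc were studied in \cite{HJLL}. Fan,
He, Wang, and Zeng solved both problems on the ball by two transference
principles \cite{FHWZ}. They also finished Garling's classification
\cite{Garling} of summing diagonal operators. Dong and Xu then obtained
the criteria on $\Omega$ \cite[Theorems~1.1 and~1.2]{DX}. Theirs is the
only proof on these domains that we know. Our purpose is to give a
simpler one.

\subsection{Main results}

Let $\Q_s(z)$ be the McNeal ball with center $z$ and scale $s\delta(z)$.
It is a polydisc; see Section~\ref{sec:geometry}. For a polydisc $B$,
let $tB$ be its dilate by $t$ about its center. Fix radii
$0<\rho<\rho_+$ and a lattice $\{a_j\}$, and put
\[
 B_j=\Q_\rho(a_j),\qquad U_j=\Q_{\rho_+}(a_j),\qquad V_j=v(B_j).
\]
For finitely many centers, in a compact core of $\Omega$, these sets are
ordinary Euclidean polydiscs. We assume only that
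\begin{equation}\label{eq:lattice}
 \Omega=\bigcup_jB_j,\qquad 3B_j\subset U_j,\qquad
 3U_j\subset\Omega,\qquad \sum_j\mathbf1_{3U_j}\le N_0<\infty.
\end{equation}
Every admissible choice in \cite{DX} satisfies \eqref{eq:lattice}. There
$\rho_+/\rho$ is taken large and $\rho_+$ small, which gives the two
inclusions. The covering and the bounded overlap are part of the
definition of a lattice. The constants in $\lesssim$ and $\asymp$ depend
only on $\Omega$, the exponents, and these fixed geometric data.

For a sequence $b$, let $D_bx=(b_jx_j)_j$. The diagonal ideal $\dideal$
consists of those $b$ with $D_b\in\Pi_r(\ell^p,\ell^q)$. Its norm is
$\|b\|_{\dideal}=\pi_r(D_b)$.

\begin{theorem}\label{thm:carleson}
Let $1\le p,q,r<\infty$. Given a positive locally finite Borel measure
$\mu$ on $\Omega$, set $\beta_j=\mu(B_j)^{1/q}V_j^{-1/p}$. The inclusion
$J_\mu:A^p\to L^q(\mu)$ is defined and $r$-summing exactly when
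$\beta\in\dideal$. In that case,
\[
 \pi_r(J_\mu)\asymp\|\beta\|_{\dideal}.
\]
\end{theorem}

For $p>1$ this is \cite[Theorem~1.1]{DX}.

Let $K$ be the Bergman kernel, $P$ the Bergman projection, and $\Gamma$
the span of the functions $K(\cdot,z)$. Let $\mathcal D_{\Omega,q}$ be
the set of $f\in L^q_{\rm loc}(\Omega)$ with
$f\Gamma\subset L^q(\Omega)$. For such $f$ and $1<q<\infty$, the big
Hankel operator is $H_fg=(I-P)(fg)$, $g\in\Gamma$. Define the local
distances
\[
 d_j(f)=\inf_{h\in\Hol(U_j)}\|f-h\|_{L^q(U_j)},\qquad
 \mathcal G_{q,\rho_+}f(a_j)=v(U_j)^{-1/q}d_j(f).
\]
Polynomials are dense in the Bergman space of a polydisc. So the infimum
does not change if $h$ must be holomorphic on an enlargement of $U_j$,
as in \cite{DX}. The next statement is therefore
\cite[Theorem~1.2]{DX}.

\begin{theorem}\label{thm:hankel}
Let $1<p,q<\infty$ and $1\le r<\infty$. Given
$f\in\mathcal D_{\Omega,q}$, set
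$\gamma_j=V_j^{1/q-1/p}\mathcal G_{q,\rho_+}f(a_j)$. Then
$H_f\in\Pi_r(A^p,L^q(\Omega))$ exactly when $\gamma\in\dideal$. In that
case,
\[
 \pi_r(H_f)\asymp\|\gamma\|_{\dideal}.
\]
\end{theorem}

\subsection{Method and an application}

The proof in \cite{DX} has three main parts. We replace each of them.

For the upper Carleson bound, \cite{DX} expands the local restriction
maps in nuclear series. It then applies the block principle
\cite[Proposition~4.2]{FHWZ}, which rests on Pietsch domination. We
sample the function at one random point in each cell and use the
submean inequality.

For the lower bounds, \cite{DX} uses kernel atoms on separated
sublattices. This needs kernel estimates and the $L^p$ boundedness of
$P$. We use a product of negative powers of affine functions, on the
whole lattice at once.

For the upper Hankel bound, \cite{DX} quotes Ahn's weighted $\db$
theorem \cite{Ahn} and compares two norms on forms. We prove the
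required estimate directly in Lemma~\ref{lem:CF}, with the test
functions already built for the lower bounds.

Apart from textbook results, we quote the basic properties (M1)--(M3)
of McNeal polydiscs. For Theorem~\ref{thm:hankel} we also quote the
boundedness of $P$, which is needed to define $H_f$. No result of
\cite{DX} or \cite{FHWZ} is used. As an application, we recover the
rank and error bounds of \cite[Theorem~1.3]{DX}. We do not revisit the
diagonal models or the spectral asymptotics of that paper.

Section~\ref{sec:geometry} contains the tools. Section~\ref{sec:carleson}
proves Theorem~\ref{thm:carleson}, and Section~\ref{sec:hankel} proves
Theorem~\ref{thm:hankel}.

\section{Geometry and operator ideals}\label{sec:geometry}

\subsection{McNeal polydiscs}

Let $\rho_\Omega$ be a smooth defining function that is convex near
$\partial\Omega$. For a unit vector $u$, let $\tau(z,u,\varepsilon)$ be
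the largest $t$ such that
$|\rho_\Omega(z+\lambda u)-\rho_\Omega(z)|<\varepsilon$ for all complex
$|\lambda|<t$. Let $u_1$ be the complex normal at $z$. Let each later
$u_k$ minimize $\tau(z,\cdot,\varepsilon)$ among the unit vectors
orthogonal to $u_1,\ldots,u_{k-1}$. With a small fixed $c_0>0$, put
\[
 \Q(z,\varepsilon)=\Bigl\{z+\sum_k\lambda_ku_k:
 |\lambda_k|<c_0\tau(z,u_k,\varepsilon)\Bigr\},\qquad
 \Q_s(z)=\Q(z,s\delta(z)).
\]
The following properties go back to McNeal \cite{McNeal}. For the
minimal basis used here, see \cite[Section~3]{CD} and \cite{NPT}. There
are $m\in\N$, $C\ge1$, and $\varepsilon_0>0$ such that, for centers with
$\delta\le\varepsilon_0$ and scales at most $\varepsilon_0$:
\begin{enumerate}[label=(M\arabic*)]
\item $z+\lambda u\in C\Q(z,\varepsilon)$ if $|u|=1$ and
$|\lambda|\le\tau(z,u,\varepsilon)$;
\item $C^{-1}t^{1/m}\Q(z,\varepsilon)\subset\Q(z,t\varepsilon)
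\subset Ct\,\Q(z,\varepsilon)$ if $t\ge1$;
\item $\Q(w,\varepsilon)\subset C\Q(z,\varepsilon)$ if
$\Q(w,\varepsilon)$ meets $\Q(z,\varepsilon)$.
\end{enumerate}

Put $\delta_j=\delta(a_j)$. Decrease $\varepsilon_0$ so that
$\delta_j>\varepsilon_0$ for the core cells. Since $\rho_\Omega$ is
Lipschitz, $B_j$ contains a Euclidean ball about $a_j$ of radius
comparable to $\delta_j$. By bounded overlap, only finitely many
$\delta_j$ exceed any given positive number.

Let $\D$ be the unit disc. The \emph{$j$-coordinates} are complex affine
coordinates in which $a_j=0$ and $B_j=\D^n$. For a vector or a
differential form, $|\cdot|_j$ is the largest modulus of its
coefficients in these coordinates. Thus $tB_j=\{z:|z-a_j|_j<t\}$. Write
$k\sim j$ if $U_k\cap U_j\ne\varnothing$. Finally, put
\[
 N=2nm+1,\qquad W_j(z)=(1+|z-a_j|_j)^{-N}.
\]

\begin{lemma}\label{lem:geometry}
The lattice has the following properties.
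\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $R\ge1$ such that $a_j+\D X\subset\Omega$ implies
$|X|_j<R$. In particular, $U_j\subset RB_j$.
\item If $k\sim j$, then $|\cdot|_k\asymp|\cdot|_j$, $V_k\asymp V_j$,
and $W_k\asymp W_j$. The number of such $k$ is bounded uniformly in $j$.
\item There is $C'$ with the following property. If $t\ge1$,
$\delta_k\le\delta_j$, and $tB_k$ meets $tB_j$, then
$B_k\subset C't^mB_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\delta$ is positive and concave on $\Omega$, and the
disc is symmetric about $a_j$. So $\delta\le2\delta_j$ on the disc.
Since $|\rho_\Omega|\lesssim\delta$, we get
$|X|\le\tau(a_j,X/|X|,C_1\delta_j)$ for $X\ne0$, with a large fixed
$C_1$. If $C_1\delta_j\le\varepsilon_0$, apply (M1) and (M2). For the
finitely many other indices, use the boundedness of $\Omega$.

(ii) Take $z\in U_j\cap U_k$, $|X|_k\le1$, and $\lambda\in\D$. The
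points $z+\lambda X\in2U_k$ and $2a_j-z\in U_j$ lie in $\Omega$. So does
their midpoint $a_j+\lambda X/2$. Hence $|X|_j<2R$. By symmetry the two
norms are comparable, and so are the volumes. With (i), this puts $U_k$
in a fixed dilate of $B_j$. Thus $W_k\asymp W_j$, and bounded overlap
limits the number of indices $k$.

(iii) Put $\varepsilon=C_2t^m\delta_j$ with a large fixed $C_2$. Suppose
that $\varepsilon\le\varepsilon_0$. By (M2),
$tB_k\subset\Q(a_k,\varepsilon)$ and $tB_j\subset\Q(a_j,\varepsilon)$.
Then (M3) and (M2) give
$B_k\subset C\Q(a_j,\varepsilon)\subset C't^mB_j$. If
$\varepsilon>\varepsilon_0$, then $t^mB_j$ contains a ball of fixed
radius about $a_j$. Hence $C't^mB_j\supset\Omega$ for large $C'$.
\end{proof}

A compact subset of $\Omega$ is covered by finitely many $B_j$. By (ii),
it meets only finitely many $U_k$.

The next lemma is a form of a familiar inequality for sums over dilated
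balls; compare \cite{SW}. We use the usual proof by duality.

\begin{lemma}\label{lem:sum}
For $1\le p<\infty$ and $c_j\ge0$,
\[
 \Bigl\|\sum_jc_jW_j\Bigr\|_{L^p(\C^n)}
 \lesssim\Bigl(\sum_jc_j^pV_j\Bigr)^{1/p}.
\]
\end{lemma}

\begin{proof}
Fix $t\ge1$. Give the point $j\in\N$ the mass $V_j$, and set
$M_t\phi(j)=V_j^{-1}\int_{tB_j}|\phi|\,dv$. Clearly
$M_t\phi\le t^{2n}\|\phi\|_\infty$. Let $J$ be a finite set on which
$M_t\phi>\lambda>0$. Run through $J$ in order of decreasing $\delta_j$.
Keep $j$ if $tB_j$ misses the dilates already kept, and call the
resulting set $J'$. Bounded overlap and Lemma~\ref{lem:geometry}(iii)
give
\[
 \sum_{k\in J}V_k\le N_0\,v\Bigl(\bigcup_{k\in J}B_k\Bigr)
 \lesssim t^{2nm}\sum_{j\in J'}V_j
 \le t^{2nm}\frac{\|\phi\|_1}{\lambda}.
\]
By Marcinkiewicz interpolation, $M_t$ has norm $\lesssim t^{2nm}$ on
$L^{p'}$, where $p'\in(1,\infty]$ is conjugate to $p$. Since
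$\int|\phi|\sum_jc_j\mathbf1_{tB_j}\,dv=\sum_jc_jM_t\phi(j)V_j$, duality
yields
\[
 \Bigl\|\sum_jc_j\mathbf1_{tB_j}\Bigr\|_p
 \lesssim t^{2nm}\Bigl(\sum_jc_j^pV_j\Bigr)^{1/p}.
\]
Now use $W_j\lesssim\sum_{i\ge0}2^{-iN}\mathbf1_{2^iB_j}$ and $N>2nm$.
\end{proof}

\subsection{Rational test functions}

Supporting half-spaces are a standard source of holomorphic functions on
convex domains; see \cite{NP}. We choose the half-spaces by a finite
net, so no special basis is needed.

\begin{lemma}\label{lem:peak}
There are zero-free functions $F_j\in\Hol(\Omega)$ such that
\[
 |F_j|\lesssim W_j\ \text{ on }\Omega,\qquad
 |\partial F_j|_j\lesssim1\ \text{ on }\Omega,\qquad
 |F_j|\gtrsim1\ \text{ on }U_j.
\]
\end{lemma}

\begin{proof}
Work in the $j$-coordinates. Let $X_1,\ldots,X_L$ be a $\frac12$-net of
the sphere $|X|_j=R$, with $L$ depending only on $n$ and $R$. By
Lemma~\ref{lem:geometry}(i), each disc $\D X_\nu$ has a point outside
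$\Omega$. Separating that point from $\Omega$, we get a complex linear
functional $\ell_\nu$ with
\[
 \operatorname{Re}\ell_\nu<1\ \text{ on }\Omega,\qquad
 |\ell_\nu(X_\nu)|\ge1.
\]
Since $\D^n\subset\Omega$, we have $|\ell_\nu(z)|\le|z|_j$ on $\C^n$.
The net property and homogeneity then give
$\max_\nu|\ell_\nu(z)|\ge|z|_j/(2R)$. Define
\[
 F_j=\prod_{\nu=1}^L(2-\ell_\nu)^{-N}.
\]
On $\Omega$ we have $|2-\ell_\nu|\ge\max\{1,|\ell_\nu|\}$. This gives
the first estimate. It also gives the second, because
$\partial F_j=NF_j\sum_\nu(2-\ell_\nu)^{-1}d\ell_\nu$. On
$U_j\subset RB_j$ we have $|F_j|\ge(2+R)^{-NL}$.
\end{proof}

Put $e_j=V_j^{-1/p}F_j$. For a finitely supported sequence $x$, let
$Sx=\sum_jx_je_j$. Lemmas~\ref{lem:sum} and~\ref{lem:peak} give
\begin{equation}\label{eq:synthesis}
 \|Sx\|_{A^p}\lesssim\|x\|_{\ell^p},\qquad
 |e_j|\gtrsim V_j^{-1/p}\ \text{ on }U_j.
\end{equation}

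\subsection{Absolutely summing operators}

We need one elementary fact about $\pi_r$. Write $\E$ for expectation.

\begin{lemma}\label{lem:average}
Let $T\in\Pi_r(X,Y)$. Let $T_0$ be a linear map between Banach spaces,
defined on a dense subspace $X_0$. Suppose that a random linear map
$A:X_0\to X$ satisfies $\|A\|\le M$ and
\[
 \|T_0x\|\le\E\|TAx\|\qquad(x\in X_0).
\]
Then $T_0\in\Pi_r$ and $\pi_r(T_0)\le M\pi_r(T)$.
\end{lemma}

\begin{proof}
For a finite family in $X_0$, Minkowski's inequality gives
\[
 \Bigl(\sum_k\|T_0x_k\|^r\Bigr)^{1/r}
 \le\E\Bigl(\sum_k\|TAx_k\|^r\Bigr)^{1/r}
 \le M\pi_r(T)\,w_r\bigl((x_k)\bigr).
\]
In particular $T_0$ is bounded. The inequality passes to its extension
by continuity.
\end{proof}

\section{Diagonal ideals and Carleson embeddings}\label{sec:carleson}

\subsection{Two averages}

Part (i) below takes the place of the block principle
\cite[Proposition~4.2]{FHWZ}. We keep the use of Minkowski's inequality
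from its proof, but normalized volumes replace the Pietsch measures.
Part (ii) is the sign averaging of \cite{LR} and
\cite[Proposition~4.4]{FHWZ}. We use it as an inequality between norms,
so the cells may overlap. For $g\in A^p$, put
\[
 g^*=\Bigl(V_j^{1/p}\sup_{U_j}|g|\Bigr)_j.
\]

\begin{proposition}\label{prop:transfer}
Let $1\le p,q,r<\infty$ and $b_j\ge0$. Let $\mu$ be a positive Borel
measure on $\Omega$, and let $T$ be a linear map from a dense subspace
of $A^p$ into $L^q(\mu)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $b\in\dideal$. Then $D_bg^*\in\ell^q$ for every $g\in A^p$. If
$\|Tg\|\lesssim\|D_bg^*\|_{\ell^q}$ on the domain of $T$, then
$T\in\Pi_r$ and $\pi_r(T)\lesssim\|b\|_{\dideal}$.
\item Let $T\in\Pi_r$. If its extension satisfies
$b_j\lesssim\|Te_j\|_{L^q(U_j,\mu)}$ for all $j$, then $b\in\dideal$ and
$\|b\|_{\dideal}\lesssim\pi_r(T)$.
\end{enumerate}
\end{proposition}

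\begin{proof}
(i) Choose independent random points $z_j$, with $z_j$ uniformly
distributed in $2U_j$. Put $Ag=(V_j^{1/p}g(z_j))_j$. The submean
inequality on translates of $U_j$ gives
\[
 V_j|g(z_j)|^p\le\int_{3U_j}|g|^p\,dv,\qquad
 \sup_{U_j}|g|\le4^n\,\E|g(z_j)|.
\]
By the first estimate, $A:A^p\to\ell^p$ has norm at most $N_0^{1/p}$. By
the second estimate and Minkowski's inequality,
\[
 \|D_bg^*\|_{\ell^q}\le4^n\,\E\|D_bAg\|_{\ell^q}<\infty.
\]
Apply Lemma~\ref{lem:average} with the summing operator $D_b$.

(ii) Let $\epsilon=(\epsilon_j)$ be independent symmetric signs. For
finitely supported $x$ we have
$x_jTe_j=\E[\epsilon_jTSD_\epsilon x]$. Hence
\[
 b_j|x_j|\lesssim\E\|TSD_\epsilon x\|_{L^q(U_j,\mu)}.
\]
Minkowski's inequality and bounded overlap give
$\|D_bx\|_{\ell^q}\lesssim\E\|TSD_\epsilon x\|_{L^q(\mu)}$. Apply
Lemma~\ref{lem:average} with $A=SD_\epsilon$, which is uniformly bounded
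by \eqref{eq:synthesis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:carleson}]
Since the $B_j$ cover $\Omega$, every $g\in A^p$ satisfies
\[
 \int_\Omega|g|^q\,d\mu\le\sum_j\mu(B_j)\sup_{U_j}|g|^q
 =\|D_\beta g^*\|_{\ell^q}^q.
\]
If $\beta\in\dideal$, Proposition~\ref{prop:transfer}(i) shows that
$J_\mu$ is defined on $A^p$ and that
$\pi_r(J_\mu)\lesssim\|\beta\|_{\dideal}$. By \eqref{eq:synthesis},
$\beta_j\lesssim\|e_j\|_{L^q(U_j,\mu)}$. So
Proposition~\ref{prop:transfer}(ii) gives the converse.
\end{proof}

\subsection{Approximation in the summing norm}

The nuclear expansions in \cite{DX} also serve to estimate approximation
errors. Proposition~\ref{prop:transfer} gives such estimates as well.

\begin{corollary}
In the setting of Theorem~\ref{thm:carleson}, let $J_\mu\in\Pi_r$. For
each finite $F\subset\N$ and each integer $L\ge0$, there is an operator
$R_{F,L}:A^p\to L^q(\mu)$ of rank at most $\#F\binom{L+n}{n}$ with
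\[
 \pi_r(J_\mu-R_{F,L})\lesssim
 \|\beta\mathbf1_{F^c}\|_{\dideal}+3^{-L}\|\beta\mathbf1_F\|_{\dideal}.
\]
\end{corollary}

\begin{proof}
Put $E_j=B_j\setminus\bigcup_{k<j}B_k$. Let $T_jg$ be the Taylor
polynomial of $g$ at $a_j$ of degree $L$, and set
$R_{F,L}g=\sum_{j\in F}\mathbf1_{E_j}T_jg$. Since $3B_j\subset U_j$,
Cauchy's estimate on the complex lines through $a_j$ gives
$|g-T_jg|\le3^{-L}\sup_{U_j}|g|$ on $B_j$. Apply
Proposition~\ref{prop:transfer}(i) with
$b=\beta\mathbf1_{F^c}+3^{-L}\beta\mathbf1_F$.
\end{proof}

\section{Big Hankel operators}\label{sec:hankel}

Local distances to holomorphic functions were used for Hankel operators
by Luecking \cite{Luecking}. As in that paper and in \cite{FHWZ,DX}, we
patch local approximants and then correct the result. Our correction is
an elementary variant of the weighted formulas of Berndtsson and
Andersson \cite{BA}. On convex domains of finite type, Cumenge took the
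weight from the Bergman kernel \cite{Cumenge}. We take it from the
functions $F_j$, so that each estimate can be made on the unit polydisc.

Fix $\psi\in C_c^\infty(2\D^n)$ with $\psi\ge0$ and $\psi=1$ on $\D^n$.
Let $\psi_j$ be this function in the $j$-coordinates, and put
$\chi_j=\psi_j/\sum_k\psi_k$. By Lemma~\ref{lem:geometry}(ii), this is a
locally finite smooth partition of unity on $\Omega$, and
\[
 \operatorname{supp}\chi_k\subset2B_k,\qquad
 |\db\chi_k|_j\lesssim1\ \text{ on }B_j.
\]
Only the boundedly many indices $k\sim j$ contribute on $B_j$.

\subsection{From local to global distance}

For a $(1,0)$-form $s=\sum_is_i(\zeta)\,d\zeta_i$, put
\[
 s\cdot X=\sum_is_iX_i,\qquad
 \omega(s)=(2\pi\sqrt{-1})^{-n}\,s\wedge(\db s)^{n-1}.
\]
Let $z\in\Omega$. Suppose that $s$ is smooth on $\Omega\setminus\{z\}$
and $s\cdot(\zeta-z)=1$. Then $\omega(s)$ is closed, and its integral
over every small sphere about $z$ is $1$. This is the classical
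Cauchy--Fantappi\`e formula \cite[Chapter~IV, \S3]{Range}. If also
$\omega(s)=O(|\zeta-z|^{1-2n})$ near $z$, Stokes' theorem outside a
shrinking ball gives
\begin{equation}\label{eq:CF}
 \phi(z)=-\int_\Omega\db\phi\wedge\omega(s),
 \qquad\phi\in C_c^\infty(\Omega).
\end{equation}

\begin{lemma}\label{lem:CF}
Let $\phi\in C_c^\infty(\Omega)$, and suppose that $|\db\phi|_j\le c_j$
on $B_j$ for every $j$. Then there is $h\in\Hol(\Omega)$ with
$|\phi-h|\lesssim\sum_jc_jW_j$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|_k$ be the Euclidean norm of the $k$-coordinates. For
$z\in\Omega$, define two $(1,0)$-forms in $\zeta\in\Omega$:
\begin{align*}
 \sigma&=\sum_k\frac{\chi_k(\zeta)}{F_k(\zeta)}\sum_{i=1}^n
 \Bigl(\int_0^1(\partial_iF_k)\bigl(z+\theta(\zeta-z)\bigr)\,d\theta
 \Bigr)d\zeta_i,\\
 \eta&=\sum_k\frac{\chi_k(\zeta)}{F_k(\zeta)}\,F_k(z)\,
 \partial_\zeta\log\|\zeta-z\|_k^2.
\end{align*}
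By convexity, the segment from $z$ to $\zeta$ lies in $\Omega$. So
$\sigma$ is smooth on $\Omega\times\Omega$ and holomorphic in $z$.
Moreover, for $\zeta\ne z$,
\[
 (\sigma+\eta)\cdot(\zeta-z)
 =\sum_k\frac{\chi_k(\zeta)}{F_k(\zeta)}
 \bigl[(F_k(\zeta)-F_k(z))+F_k(z)\bigr]=1.
\]

Let $\zeta\in B_j$ and put $t=|\zeta-z|_j$. The operator $\db_\zeta$
acts only on $\chi_k$ and on $\partial_\zeta\log\|\zeta-z\|_k^2$. For
the indices $k$ that contribute, $\zeta\in U_k$ and
$\|\cdot\|_k\asymp|\cdot|_j$. By Lemmas~\ref{lem:geometry}(ii)
and~\ref{lem:peak}, we have $|F_k(\zeta)|\gtrsim1$,
$|F_k(z)|\lesssim W_j(z)$, and $|\partial F_k|_j\lesssim1$ on $\Omega$.
Therefore
\[
 |\sigma|_j+|\db\sigma|_j\lesssim1,\qquad
 |\eta|_j\lesssim W_j(z)\,t^{-1},\qquad
 |\db\eta|_j\lesssim W_j(z)\,(t^{-1}+t^{-2}).
\]
Expand $\omega(\sigma+\eta)-\omega(\sigma)$. Each term contains $\eta$
or $\db\eta$. It has at most one factor $\eta$ and at most $n-1$ factors
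$\db\eta$. Since $W_j\le1$, it follows that
\begin{equation}\label{eq:kernel}
 |\omega(\sigma+\eta)-\omega(\sigma)|_j
 \lesssim W_j(z)\,(1+t^{1-2n}).
\end{equation}
In particular, \eqref{eq:CF} applies to $s=\sigma+\eta$.

Put $h(z)=-\int_\Omega\db\phi\wedge\omega(\sigma)$. This function is
holomorphic, because $\sigma$ is holomorphic in $z$ and $\phi$ has
compact support. By \eqref{eq:CF},
\[
 |\phi(z)-h(z)|\le\sum_j\int_{B_j}
 \bigl|\db\phi\wedge\bigl(\omega(\sigma+\eta)-\omega(\sigma)\bigr)\bigr|.
\]
The integral of the modulus of a form of top degree does not depend on
the coordinates. Compute the $j$th integral in the $j$-coordinates,
where $B_j=\D^n$. The integral of $1+t^{1-2n}$ over $\D^n$ is bounded
uniformly in $z$. So \eqref{eq:kernel} bounds the $j$th term by a
constant times $c_jW_j(z)$.
\end{proof}

\begin{proposition}\label{prop:distance}
For $1\le q<\infty$ and $u\in L^q(\Omega)$,
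\[
 \dist_{L^q(\Omega)}(u,A^q)\lesssim
 \Bigl(\sum_jd_j(u)^q\Bigr)^{1/q}.
\]
\end{proposition}

\begin{proof}
Both sides are seminorms bounded by $N_0^{1/q}\|u\|_q$. We may therefore
assume that $u$ has compact support. Write $d_j=d_j(u)$. Since
$A^q(U_j)$ is closed in $L^q(U_j)$, there is $h_j\in A^q(U_j)$ with
$\|u-h_j\|_{L^q(U_j)}\le2d_j$. All but finitely many $h_j$ vanish. Thus
$\phi=\sum_j\chi_jh_j$ belongs to $C_c^\infty(\Omega)$. By Jensen's
inequality,
\[
 \|u-\phi\|_q^q\le\sum_j\int_{U_j}\chi_j|u-h_j|^q\,dv
 \le2^q\sum_jd_j^q.
\]

On $B_j$ we have $\db\phi=\sum_{k\sim j}(h_k-h_j)\db\chi_k$. Let
$\zeta\in B_j\cap2B_k$ and put $G=(B_j-a_j)\cap(B_k-a_k)$. The set $G$
is balanced, $v(G)\asymp V_j$, and $\zeta+G\subset U_j\cap U_k$. The
submean inequality on $\zeta+G$ gives
$|h_k(\zeta)-h_j(\zeta)|\lesssim V_j^{-1/q}(d_k+d_j)$. Hence
\[
 |\db\phi|_j\lesssim c_j:=V_j^{-1/q}\sum_{k\sim j}d_k
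 \qquad\text{on }B_j.
\]
Lemmas~\ref{lem:CF} and~\ref{lem:sum} provide $h\in\Hol(\Omega)$ with
\[
 \|\phi-h\|_q^q\lesssim\sum_jc_j^qV_j\lesssim\sum_jd_j^q.
\]
Thus $h\in A^q$, and the triangle inequality finishes the proof.
\end{proof}

\subsection{The Hankel criterion}

McNeal and Stein proved that $P:L^s(\Omega)\to A^s$ is bounded for
$1<s<\infty$ \cite{MS}. We recall two standard consequences. First, $P$
fixes $A^s$. Indeed, for $a\in\Omega$, each $g\in A^s$ is the limit in
norm of the bounded functions $g(a+t(\cdot-a))$ as $t\uparrow1$.

Second, $\Gamma$ is a dense subspace of $A^p$ for $1<p<\infty$. Let
$\kappa_a\in C_c^\infty(\Omega)$ be nonnegative and radial about $a$,
with integral one. The mean value property gives
$K(\cdot,a)=P\kappa_a\in A^p$. The identity
$\langle Pu,\phi\rangle=\langle u,P\phi\rangle$ extends by continuity
from bounded functions to $L^p\times L^{p'}$. Suppose that
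$\phi\in L^{p'}$ annihilates $\Gamma$. Then
$P\phi(a)=\langle\phi,P\kappa_a\rangle=0$ for all $a$. Hence
$\langle g,\phi\rangle=\langle g,P\phi\rangle=0$ for all $g\in A^p$, and
density follows.

\begin{proof}[Proof of Theorem~\ref{thm:hankel}]
By Lemma~\ref{lem:geometry}(i), $v(U_j)\asymp V_j$. Thus
$\gamma_j\asymp V_j^{-1/p}d_j(f)$.

Let $\gamma\in\dideal$ and $g\in\Gamma$. Then $fg\in L^q(\Omega)$.
Multiplying the local approximants of $f$ by $g$, we see that
$d_j(fg)\le d_j(f)\sup_{U_j}|g|$. The operator $I-P$ is bounded on $L^q$
and vanishes on $A^q$. So Proposition~\ref{prop:distance} gives
\[
 \|H_fg\|_q\lesssim\dist_{L^q(\Omega)}(fg,A^q)
 \lesssim\|D_\gamma g^*\|_{\ell^q}.
\]
By Proposition~\ref{prop:transfer}(i), $H_f\in\Pi_r$ and
$\pi_r(H_f)\lesssim\|\gamma\|_{\dideal}$.

Conversely, let $H_f\in\Pi_r$. Fix $j$, and take $g_i\in\Gamma$ with
$g_i\to e_j$ in $A^p$. The convergence is also locally uniform. Hence
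the holomorphic functions $fg_i-H_fg_i=P(fg_i)$ converge in
$L^q_{\rm loc}$ to $fe_j-H_fe_j$, which is therefore holomorphic. Since
$e_j$ has no zeros, $H_fe_j=e_j(f-h)$ for some $h\in\Hol(\Omega)$. By
\eqref{eq:synthesis},
\[
 \|H_fe_j\|_{L^q(U_j)}\gtrsim V_j^{-1/p}d_j(f)\asymp\gamma_j.
\]
Proposition~\ref{prop:transfer}(ii) now gives $\gamma\in\dideal$ and
$\|\gamma\|_{\dideal}\lesssim\pi_r(H_f)$.
\end{proof}

\end{document}
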